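# A short proof of the Kim–Pillay theorem for abstract elementary categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kamsma proved that every simple independence relation on an abstract elementary category with amalgamation is non-isi-dividing. His proof rests on two transfinite constructions of towers of models, both constrained by independence. We replace the first by a single application of the Existence axiom, and the second by a recursion on arrows into one fixed model. Both replacements use the standard existence of saturated extensions, which we also prove. As a by-product, one half of the theorem and the whole of its stable case hold without the Union axiom.

## 1. Introduction

### Known results

Kim and Pillay [KP, Theorem 4.2] characterised non-dividing in simple first-order theories by a list of axioms; see also [TZ, Theorem 7.3.13]. Kamsma [K1, Theorem 1.1] extended this to abstract elementary categories (AECats), which have neither syntax nor compactness, by introducing *isi-dividing*.

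He later proved a variant that allows restricted bases and also treats isi-forking [K2, Theorem 1.2]. There Union is a standing axiom, and the framework also involves Lascar strong Galois types and club local character. The resulting canonicity theorem is quoted, without a new proof, in [KR]. I know of no other proof. Uniqueness of *stable* independence relations, without Union, is proved in related frameworks in [BGKV] and [LRV, Theorem 9.1].

### The theorem

We call Invariance, Monotonicity, Base-Monotonicity, Symmetry, Transitivity, Existence and Local Character the *core axioms*. A relation is *simple* if it also satisfies Union and 3-Amalgamation. All definitions are given in Section 2.

**Theorem.** *Let $\perp$ be an independence relation satisfying the core axioms on an AECat with amalgamation. Let $a,b,c$ be arrows into a model $M$, and let $p=\operatorname{gtp}(a,b,c;M)$.*

1. *If $a\not\perp_c b$, then $p$ isi-divides over $c$.*
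2. *Suppose that $\perp$ also satisfies either Union and 3-Amalgamation, or Stationarity. If $a\perp_c b$, then $p$ does not isi-divide over $c$.*

*In particular, if $\perp$ is simple, then $a\perp_c b$ if and only if $p$ does not isi-divide over $c$.*

The last sentence is [K1, Theorem 1.1] at full strength, since $a,b,c$ may be any representatives of the three subobjects.

### What is new

Part 1 requires long independent isi-sequences. The types of the terms of such a sequence form an increasing chain. Without compactness, nothing guarantees that such a chain can be continued at a limit stage. For this reason [K1, Lemma 6.14] builds two chains of models and a natural transformation between them, subject to three inductive conditions. It uses the extension property at every successor and Union at every limit.

We reverse the order of the choices. We first take a chain of saturated models, with no reference to independence. We then choose **one** independent type over the top of the chain and realise its restrictions. Restrictions of one type are automatically coherent and independent, so no limit of types has to be constructed.

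For part 2, [K1, Section 7] builds another tower of ambient models. We fix one saturated model and embed the given chain in it. One recursion remains, but it constructs no new chain of models.

| | [K1] | This paper |
|---|---|---|
| Independent isi-sequence | two linked chains, with independence maintained at every stage | one chain built without independence, then Existence once |
| Axioms for that step, besides Invariance and Monotonicity | Existence, Transitivity, Union | Existence |
| Realising $p$ along a sequence | a tower of models and a natural family of arrows into it | a chain of arrows into one model |
| Use of Union | both halves | one step of part 2, and none in the stable case |

To my knowledge, part 1 and the stationary case of part 2 have not previously been proved without Union. The core axioms do not imply Union. For example, on sets with injections, the relation "$(A\cap B)\setminus C$ is finite" satisfies them and fails Union.

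The other ingredients are inherited. The two uses of local character, the extension argument, and the triangle to which 3-Amalgamation is applied follow [KP] and [K1]. Generating a sequence from a global type is a standard first-order device (see, for example, [DKR]). Saturation in accessible categories is studied in [R].

We use no result of these papers, no monster model and no large cardinals. We quote only two textbook facts [AR, Proposition 1.16 and Corollary 2.14]:

- Every object of an accessible category is $\theta$-presentable for all sufficiently large regular $\theta$.
- An accessible category is $\theta$-accessible for arbitrarily large regular $\theta$.

## 2. Definitions

The definitions are those of [K1], written in terms of arrows.

### AECats and Galois types

An *AECat* is a pair $(\mathcal C,\mathcal M)$ of accessible categories such that $\mathcal M$ is a full subcategory of $\mathcal C$, all arrows are monomorphisms, and $\mathcal M$ has directed colimits, which the inclusion preserves. The objects of $\mathcal M$ are *models*, and its arrows are *extensions*. We assume the *amalgamation property* (AP): every span of models completes to a commuting square of models.

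Once an extension $N\to N'$ is chosen, we regard arrows into $N$ also as arrows into $N'$. We write $x\le y$ if $x$ factors through $y$.

Two tuples $\bar x,\bar x'$ of arrows into models $N,N'$ have the same *Galois type*, written $\bar x\equiv\bar x'$, if they become equal in some common extension $N\to V\leftarrow N'$. By AP this is an equivalence relation, and passing to an extension does not change a type. We write $x\equiv_{\bar y}x'$ for $(x,\bar y)\equiv(x',\bar y)$.

An equivalence is preserved, with the same witness $V$, when corresponding entries are deleted, repeated, or precomposed with the same arrow. We use this without comment. We also use three immediate facts.

- **(G1)** Any two extensions $f,f'$ of the same model satisfy $f\equiv f'$. This is AP.
- **(G2)** If $\bar y\equiv\bar y'$ and $x$ has the same codomain as $\bar y$, then $(x,\bar y)\equiv(x',\bar y')$ for some $x'$ into an extension of the codomain of $\bar y'$. Indeed, take the image of $x$ in $V$.
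- **(G3)** If $(x,xu)\equiv(x',y')$, then $y'=x'u$. Indeed, the equation holds in $V$, and extensions are monic.

### Isi-dividing

A chain of models is *continuous* if it is a colimit at every limit stage. Consider a continuous chain $(M_i)_{i<\lambda}$ with a cocone $m_i:M_i\to N$ into a model, together with arrows $b_i:B\to N$. This is an *isi-sequence over $c$* if
$$c\le m_0,\qquad b_i\le m_{i+1},\qquad b_i\equiv_{m_i}b_j\quad(i\le j<\lambda).$$

The type $p$ of $(a,b,c)$ is *consistent along* $I\subseteq\lambda$ if some arrow $a'$ into an extension of $N$ satisfies $(a',b_i,c)\equiv(a,b,c)$ for all $i\in I$. As in [K1], the letter $c$ names both an arrow into $M$ and an arrow into $N$.

The type $p$ *isi-divides over $c$* if, for every sufficiently large regular $\lambda$, there are

- an isi-sequence $(b_i)_{i<\lambda}$ over $c$ with $(b_i,c)\equiv(b,c)$ for all $i$, and
- a regular cardinal $\kappa<\lambda$,

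such that $p$ is inconsistent along every $I\subseteq\lambda$ with $|I|\ge\kappa$.

### Independence

An *independence relation* is a relation on triples of subobjects of models. We write $x\perp_z y$ when it holds of the subobjects represented by $x,y,z$. The core axioms are as follows.

- **Invariance.** If $x\perp_z y$ and $(x,y,z)\equiv(x',y',z')$, then $x'\perp_{z'}y'$. In particular, the ambient model can be omitted from the notation.
- **Monotonicity.** If $x\perp_z y$ and $y'\le y$, then $x\perp_z y'$.
- **Base-Monotonicity.** If $x\perp_z y$ and $z\le z'\le y$, then $x\perp_{z'}y$.
- **Symmetry.** If $x\perp_z y$, then $y\perp_z x$.
- **Transitivity.** If $x\perp_z y$, $x\perp_y w$ and $z\le y$, then $x\perp_z d$ for some arrow $d\ge y,w$ into an extension. In particular, $x\perp_z w$.
- **Existence.** For all $x,y,z$ there is an arrow $x'\equiv_z x$ into an extension with $x'\perp_z y$.
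- **Local Character.** For each object $X$ there is a regular cardinal $\Upsilon(X)$ such that, for all $x:X\to N$ and all $y$ into a model $N$, some $z\le y$ with $\Upsilon(X)$-presentable domain satisfies $x\perp_z y$.

There are three further axioms. In the last two, the bases $e,e',e_k$ have a model as their common domain.

- **Union.** Let $(y_i)$ be a cocone from a directed system into a model, inducing an arrow $y$ on the colimit of the system. If $x\perp_z y_i$ for all $i$, then $x\perp_z y$.
- **Stationarity.** If $x\perp_e y$, $x'\perp_{e'}y'$, $(x,e)\equiv(x',e')$ and $(y,e)\equiv(y',e')$, then $(x,y,e)\equiv(x',y',e')$.
- **3-Amalgamation.** Suppose that
$$x_1\perp_{e_1}y_1\ \text{ in }N_1,\qquad y_2\perp_{e_2}z_2\ \text{ in }N_2,\qquad z_3\perp_{e_3}x_3\ \text{ in }N_3,$$
and that $(x_1,e_1)\equiv(x_3,e_3)$, $(y_1,e_1)\equiv(y_2,e_2)$ and $(z_2,e_2)\equiv(z_3,e_3)$. Then there are extensions $g_k:N_k\to V$ with
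$$g_1x_1=g_3x_3,\quad g_1y_1=g_2y_2,\quad g_2z_2=g_3z_3,\quad g_1e_1=g_2e_2=g_3e_3,$$
and $g_3x_3\perp_{g_3e_3}g_2$.

From now on $\perp$ satisfies the core axioms, and $A,B$ are the domains of $a,b$.

## 3. Two standard lemmas

Let $\mathcal S$ be a set of objects. Call a model $U$ *$\mathcal S$-saturated* if the following holds. Whenever $\bar y$ is a finite tuple of arrows into $U$ and $x$ is an arrow into an extension of $U$, all with domains in $\mathcal S$, some arrow $x'$ into $U$ satisfies $x'\equiv_{\bar y}x$.

**Lemma 1.** *Every model has an $\mathcal S$-saturated extension.*

*Proof.* Choose a regular $\theta$ such that $\mathcal M$ is $\theta$-accessible and the members of $\mathcal S$ are $\theta$-presentable in $\mathcal C$. Fix a set of $\theta$-presentable objects of $\mathcal M$, called *small*, such that every model is a $\theta$-directed colimit of small ones.

For a model $N$, the spans $N\leftarrow P\to Q$ with $P,Q$ small form a set. Amalgamate them into $N$ one after another, taking colimits at limits, to obtain $N\to N^+$. Starting from the given model, iterate $N\mapsto N^+$ continuously $\theta$ times, and let $U$ be the colimit. An arrow $P\to U$ with $P$ small factors through some stage, so it extends along every $P\to Q$ with $Q$ small.

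Now let $\bar y$, $U\to V$ and $x:X\to V$ be as in the definition. By presentability, $\bar y$ factors through a small $P\to U$, and then $x$ and $P\to V$ factor through a small $Q\to V$. Extend $P\to U$ to $Q\to U$, and let $x'$ be the composite $X\to Q\to U$. Both $(x,\bar y)$ and $(x',\bar y)$ are images of one tuple in $Q$, so they have the same type. ∎

**Lemma 2.** *Let $(M_i)_{i\le\delta}$ be a continuous chain with a cocone $(m_i)$ into a model $N$, and let $x:X\to N$. If $\operatorname{cf}\delta\ge\Upsilon(X)$, then $x\perp_{m_i}m_\delta$ for all sufficiently large $i<\delta$.*

*Proof.* Local Character gives $z\le m_\delta$ with $\Upsilon(X)$-presentable domain and $x\perp_z m_\delta$. The colimit $M_\delta=\operatorname{colim}_{i<\delta}M_i$ is $\Upsilon(X)$-directed, so $z\le m_i$ for all sufficiently large $i<\delta$. Apply Base-Monotonicity. ∎

## 4. Proof of part 1

Suppose $a\not\perp_c b$. Put $\kappa=\Upsilon(A)$, and let $\lambda>\kappa$ be any regular cardinal.

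By Lemma 1, take a continuous chain $(M_i)_{i\le\lambda}$ with $M_0=M$ in which each $M_{i+1}$ is $\{B,M_i\}$-saturated. By Existence, there are an extension $N$ of $M_\lambda$ and an arrow $b^*:B\to N$ with
$$b^*\equiv_c b,\qquad b^*\perp_c m_\lambda ,$$
where $m_i:M_i\to N$ denotes the composite arrow. By saturation of $M_{i+1}$, choose $b_i\le m_{i+1}$ with
$$b_i\equiv_{m_i}b^*\qquad(i<\lambda).$$

For $i\le j$ we have $b_i\equiv_{m_i}b^*\equiv_{m_i}b_j$. So $(b_i)_{i<\lambda}$ is an isi-sequence over $c$, and $b_i\equiv_c b$. Moreover, $b_i\perp_c m_i$ by Monotonicity and Invariance.

Suppose that $a'$ witnesses the consistency of $p$ along some $I$ with $|I|\ge\kappa$. Shrink $I$ to have order type $\kappa$, and put $\delta=\sup I$. Lemma 2 gives $i\in I$ with $a'\perp_{m_i}m_\delta$. Since $b_i\le m_\delta$, Monotonicity and Symmetry give $b_i\perp_{m_i}a'$. Together with $b_i\perp_c m_i$, Transitivity gives $b_i\perp_c a'$.

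But $(a',b_i,c)\equiv(a,b,c)$, so $a\perp_c b$ by Symmetry and Invariance. This is a contradiction, and hence $p$ isi-divides over $c$. ∎

## 5. Proof of part 2

Suppose $a\perp_c b$, and let $\kappa\ge\Upsilon(B)$ be regular. Let $(b_i)_{i<\kappa^+}$ be any isi-sequence over $c$ with $(b_i,c)\equiv(b,c)$, with cocone $m_i:M_i\to N$.

We find $\alpha<\kappa$ such that $p$ is consistent along the interval $[\alpha,\kappa)$. This interval has size $\kappa$, the largest cardinal below $\kappa^+$. So no sequence of length $\kappa^+$ witnesses isi-dividing. As $\kappa$ can be arbitrarily large, this proves part 2.

By (G2) and Invariance, we may assume that $b=b_\kappa$ and that $a$ is an arrow into an extension of $N$.

**Choosing the base.** Lemma 2 gives $\alpha<\kappa$ such that $b\perp_e m_\kappa$, where $e=m_\alpha$. Since $b_i\equiv_{m_i}b$, Monotonicity and Invariance give
$$b_i\equiv_e b\quad\text{and}\quad b_i\perp_e m_i\qquad(\alpha\le i<\kappa).\tag{1}$$

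**Placing $a$.** Existence and Invariance give $a\perp_c c$. Transitivity, applied to this and $a\perp_c b$, gives $d\ge b,c$ with $a\perp_c d$. By Existence, replace $a$ with an arrow of the same type over $d$ such that $a\perp_d m_{\kappa+1}$. This preserves both the type of $(a,b,c)$ and the relation $a\perp_c d$. Transitivity now gives $a\perp_c m_{\kappa+1}$, so by Base-Monotonicity
$$a\perp_e m_{\kappa+1}.\tag{2}$$

**The stationary case.** Let $\alpha\le i<\kappa$. By (2), we have $a\perp_e b_i$ and $a\perp_e b$. By (1) and Stationarity, $(a,b_i,e)\equiv(a,b,e)$. Since $c\le e$, the arrow $a$ itself witnesses consistency.

**The simple case.** By Lemma 1, extend the ambient model to a model $U$ that is saturated for $\{A\}\cup\{M_i:i\le\kappa\}$. For an arrow $f$ with domain $M_j$ and an arrow $x=m_ju$, write $f(x)$ for $fu$.

We define arrows $f_i:M_i\to U$ for $\alpha\le i\le\kappa$, each extending the earlier ones, with
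$$a\perp_e f_i .$$
Start with $f_\alpha=e$, which is allowed by (2). Thus we will have $f_i(e)=e$ throughout. At a limit stage, the earlier arrows induce $f_i$ by continuity, and Union gives $a\perp_e f_i$.

Given $f_i$ with $i<\kappa$, we have
$$a\perp_e b\ \text{ in }U,\qquad b_i\perp_e m_i\ \text{ in }M_{i+1},\qquad f_i\perp_e a\ \text{ in }U,$$
by (2), (1) and Symmetry respectively. The three type conditions of 3-Amalgamation hold:

- $(a,e)\equiv(a,e)$ trivially;
- $(b,e)\equiv(b_i,e)$ by (1);
- $(m_i,e)\equiv(f_i,e)$ by (G1) and $f_i(e)=e$.

We obtain $g_1,g_3:U\to V$ and $g_2:M_{i+1}\to V$. Regard $V$ as an extension of $U$ through $g_3$. Then $g_2$ extends $f_i$, we have $a\perp_e g_2$, and
$$(a,g_2(b_i),e)=(g_1a,g_1b,g_1e)\equiv(a,b,e).$$

By saturation, choose $f_{i+1}:M_{i+1}\to U$ with $f_{i+1}\equiv_{a,f_i}g_2$. It extends $f_i$ by (G3). Since $e\le f_i$, it also satisfies $a\perp_e f_{i+1}$ and
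$$(a,f_{i+1}(b_i),e)\equiv(a,b,e).\tag{3}$$
This completes the recursion.

Finally, $f_\kappa\equiv m_\kappa$ by (G1). So (G2) gives an arrow $a'$ into an extension of $N$ with $(a',m_\kappa)\equiv(a,f_\kappa)$. For $\alpha\le i<\kappa$, (3) yields
$$(a',b_i,e)\equiv(a,f_\kappa(b_i),e)\equiv(a,b,e).$$
Since $c\le e$, the type $p$ is consistent along $[\alpha,\kappa)$. ∎

## 6. Canonicity

The following contains [K1, Corollaries 1.2 and 1.3].

**Corollary.** *Let $\perp$ and $\perp'$ satisfy the core axioms on an AECat with AP. If $\perp$ is simple or satisfies Stationarity, then $a\perp_c b$ implies $a\perp'_c b$. If $\perp'$ is also simple or satisfies Stationarity, then the two relations are equal.*

*Proof.* Apply part 2 of the Theorem to $\perp$ and part 1 to $\perp'$. For the second assertion, exchange their roles. ∎
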